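\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\di}{\mathrm{d}}
\newcommand{\liap}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ejp}[thm]{Example}

\title{A direct construction of catenary functions and metrics for isolated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Artigue's theorem that every isolated set of a partial flow on a metric space admits a catenary pseudo-metric and a catenary Lyapunov function. Both are obtained from an explicit formula, a weighted supremum that records how orbits leave an isolating neighborhood. The formula works on any isolating neighborhood, and also for homeomorphisms. The description of the isolated set as the intersection of an attractor and a repeller, on which the original proof rests, becomes a consequence.
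\end{abstract}
\maketitle

\section{Introduction}

Among the solutions $ae^t+be^{-t}$ of the equation $\ddot u=u$ is the hyperbolic cosine, the profile of a chain hanging under its own weight. For this reason Artigue calls a Lyapunov function, or a pseudo-metric, \emph{catenary} if it solves this equation along the orbits. The main result of \cite{Ar15}, Theorems 4.2 and 4.4 of that paper, is that both objects exist around every isolated set of a partial flow on a metric space.

The proof in \cite{Ar15} goes through a change of the phase space. A flow convex neighborhood is constructed, its enveloping flow \cite{Ab} is shown to be metrizable, and a compactification exhibits the isolated set as the intersection of an attractor and a repeller. Each of these is then given a linear model, by means of Whitney's size functions, a cross section and an embedding in Hilbert space. Our purpose is to prove the same result with none of these steps. We stay in the given space, on the given isolating neighborhood, and use only elementary facts about continuous functions.

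The idea is best seen for a flow $\phi$ defined for all times. Let $N$ be an isolating neighborhood of $\Lambda$, assume that the metric is bounded, and put
\begin{equation}\label{eqIdea}
 \liap(x)=\sup_{t\geq 0}e^{-t}\dist(\phi_t(x),N)+\sup_{t\leq 0}e^{t}\dist(\phi_t(x),N).
\end{equation}
This continuous function vanishes exactly when the orbit of $x$ lies in $N$, that is, on $\Lambda$. The times that the orbit spends in $N$ contribute nothing to either supremum. So, if $x$ moves inside $N$ for a time $s$, the first term is multiplied by $e^s$ and the second by $e^{-s}$. Hence $\ddot\liap=\liap$. For example, take the saddle $\phi_t(x,y)=(e^tx,e^{-t}y)$, the square $N=[-1,1]^2$ and the distance of the maximum norm truncated at $1$. Then (\ref{eqIdea}) gives $\liap(x,y)=(|x|+|y|)/2$ on $N$.

Two things have to be added to (\ref{eqIdea}). To obtain a pseudo-metric we record the place where the orbit is, and not only its distance to $N$. To allow partial flows we let this record fade out before the orbit can cease to exist.

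The tools are classical. Converse Lyapunov theorems go back to Massera \cite{Ma}, and suprema with exponential weights are a standard way of proving them \cite{Yo}. Pairs of functions that are monotone in opposite directions are used in the theory of isolating blocks \cite{Co,Ry,WY}; in \cite{Ry} one of them is a weighted supremum along the orbit up to its exit time. For vector fields on manifolds see also Fathi's lecture \cite{Fa21}, which builds on the work of Wilson and Yorke. The closest formulas for metrics that we know of are the weighted maxima of distances along orbits used for expansive homeomorphisms by Fathi \cite{Fa89} and by Artigue \cite[Theorem 2.3]{Ar18}. The decomposition into an expanding and a contracting term is taken from \cite{Ar15}, and the representation of a point by its distance function is Kuratowski's \cite{Ku}. What makes these devices sufficient here is that the weighted quantity vanishes on all of $N$, and not just on $\Lambda$. This turns the usual monotonicity into an exact equation.

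The paper is arranged as follows. In Section \ref{secIso} we recall the definitions and construct the record of an orbit. In Section \ref{secCat} we prove the main result, Theorems \ref{teoMet} and \ref{teoFun}. Its proof consists of Section \ref{secExc} and the proofs of these two theorems. The remaining sections are consequences and variations. In Section \ref{secUni} we deduce the attractor--repeller theorem of \cite{Ar15}, and in Section \ref{secDisc} we treat homeomorphisms without passing to a suspension.

\section{Isolated sets}\label{secIso}

The terminology of this section follows \cite{Ar15}. Let $(X,\dist)$ be a metric space. Our statements depend only on its topology, so we assume that $\dist\leq 1$. We write $J(t)$ for the closed interval with endpoints $0$ and $t$.

\subsection{Partial flows}

\begin{df}
A \emph{partial flow} is a continuous map $\phi\colon\Gamma\to X$, with $\Gamma\subset\R\times X$ open, such that for every $x\in X$:
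\begin{enumerate}
\item $\Gamma_x=\{t:(t,x)\in\Gamma\}$ is an interval containing $0$, and $\phi_0(x)=x$;
\item if $s\in\Gamma_x$ then $\Gamma_{\phi_s(x)}=\Gamma_x-s$, and $\phi_t(\phi_s(x))=\phi_{t+s}(x)$ for all $t$ in this interval.
\end{enumerate}
It is a \emph{flow} if $\Gamma=\R\times X$. The \emph{orbit} of $x$ is the set $\phi_{\Gamma_x}(x)$.
\end{df}

When we write $\phi_{J(s)}(x)\subset A$ it is understood that $s\in\Gamma_x$.

\begin{df}
An invariant set $\Lambda$ is \emph{isolated} if it has a compact neighborhood $N$ such that every orbit contained in $N$ is contained in $\Lambda$. Such an $N$ is an \emph{isolating neighborhood}.
\end{df}

From now on we fix $\Lambda$ and an arbitrary non-empty isolating neighborhood $N$.

\subsection{Excursions}\label{secExc}

The compact set $\{0\}\times N$ is contained in the open set $\Gamma$, so there is $r\in(0,1)$ such that
\begin{equation}\label{eqR}
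 [-r,r]\subset\Gamma_z\quad\text{whenever }\dist(z,N)\leq r.
\end{equation}
For $(t,x)\in\R\times N$ we measure how far the orbit has strayed from $N$ by
\[
 m_t(x)=\sup\{\dist(\phi_s(x),N):s\in J(t)\cap\Gamma_x\}.
\]
Observe that
\begin{equation}\label{eqOut}
 t\notin\Gamma_x\quad\text{implies}\quad m_t(x)>r.
\end{equation}
Indeed, in this case $J(t)$ contains an endpoint of the open interval $\Gamma_x$. If $s\in J(t)\cap\Gamma_x$ is within $r$ of that endpoint, then $\dist(\phi_s(x),N)>r$ by (\ref{eqR}).

Let $E$ be the space of bounded real functions on $X$ with the supremum norm, and let $k(z)=\dist(z,\cdot)\in E$. The map $k\colon X\to E$ is $1$-Lipschitz, and $z$ is the only zero of the function $k(z)$. Define $F\colon\R\times N\to E$ by
\[
 F_t(x)=\begin{cases}
 m_t(x)\,\bigl(r-m_t(x)\bigr)\,k(\phi_t(x)) & \text{if } m_t(x)\leq r,\\
 0 & \text{if } m_t(x)>r.
 \end{cases}
\]
This makes sense by (\ref{eqOut}), and $\|F_t(x)\|\leq 1$.

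\begin{prop}\label{propF}
The map $F$ has the following properties.
\begin{enumerate}
\item[(a)] It is continuous.
\item[(b)] If $\phi_{J(s)}(x)\subset N$, then $F_t(x)=0$ for $t\in J(s)$, and $F_t(\phi_s(x))=F_{t+s}(x)$ for all $t\in\R$.
\item[(c)] $F_t(x)=0$ for all $t\in\R$ if and only if $x\in\Lambda$.
\item[(d)] If $F_t(x)=F_t(y)\neq 0$ for some $t$, then $x=y$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $\Gamma\cap(\R\times N)$ the function $m_t(x)=\max_{0\leq\theta\leq1}\dist(\phi_{\theta t}(x),N)$ is continuous, and so is $F$. On the set $\{m>r\}$ we have $F=0$. This set is open in $\R\times N$, being the union over $\theta\in[0,1]$ of the open sets where $\phi_{\theta t}(x)$ is defined and $\dist(\phi_{\theta t}(x),N)>r$. By (\ref{eqOut}) these two open sets cover $\R\times N$.

(b) For $t\in J(s)$ we have $m_t(x)=0$. For any $t$, the intervals $s+J(t)$ and $J(t+s)$ agree outside $J(s)$, and at the times of $J(s)$ the orbit of $x$ is in $N$. Hence $m_t(\phi_s(x))=m_{t+s}(x)$, and the identity for $F$ follows.

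(c) If $x\in\Lambda$ then $m_t(x)=0$ for all $t$. If $x\notin\Lambda$, its orbit leaves the closed set $N$. So the continuous function $t\mapsto m_t(x)$ on $\Gamma_x$, which vanishes at $0$, takes a value in $(0,r)$. At such a time $F_t(x)$ is a positive multiple of $k(\phi_t(x))$, which is not $0$ because $X$ has more than one point.

(d) The only zero of the function $F_t(x)$ is $\phi_t(x)$, and the only zero of $F_t(y)$ is $\phi_t(y)$. Thus $\phi_t(x)=\phi_t(y)$, and we apply $\phi_{-t}$.
\end{proof}

\section{Catenary functions}\label{secCat}

In this section we prove the main result. Dots denote derivatives along the orbit segments contained in $N$. For a function of two points, both points move.

\subsection{Catenary pseudo-metrics}

\begin{df}
A \emph{catenary pseudo-metric} is a continuous pseudo-metric $\di$ on $N$ such that $\ddot\di=\di$, and such that $\di(x,y)=0$ exactly when $x=y$ or $x,y\in\Lambda$. If $\Lambda$ is a single point then $\di$ is a metric, called a \emph{catenary metric}.
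\end{df}

\begin{thm}\label{teoMet}
An isolated set of a partial flow on a metric space has a catenary pseudo-metric on each of its isolating neighborhoods.
\end{thm}

\begin{proof}
For $x,y\in N$ define
\[
 \di^\pm(x,y)=\sup_{\pm t\geq 0}e^{-|t|}\,\|F_t(x)-F_t(y)\|,\qquad \di=\di^++\di^-.
\]
These are pseudo-metrics, as suprema and sums of pseudo-metrics. The maximum over $0\leq\pm t\leq T$ is continuous in $(x,y)$ by Proposition \ref{propF}(a), and it differs from $\di^\pm$ by at most $2e^{-T}$. So $\di^+$ and $\di^-$ are continuous.

We have $\di(x,y)=0$ if and only if $F_t(x)=F_t(y)$ for all $t$. By (c) and (d), this happens if and only if $x,y\in\Lambda$ or $x=y$.

Suppose that $\phi_{J(s)}(x)$ and $\phi_{J(s)}(y)$ are contained in $N$, and put $g(t)=\|F_t(x)-F_t(y)\|$. By (b), $g$ vanishes between $0$ and $s$, and
\begin{align*}
 \di^+(\phi_s(x),\phi_s(y))&=\sup_{t\geq0}e^{-t}g(t+s)=e^{s}\sup_{t\geq s}e^{-t}g(t)=e^{s}\,\di^+(x,y),\\
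 \di^-(\phi_s(x),\phi_s(y))&=\sup_{t\leq0}e^{t}g(t+s)=e^{-s}\sup_{t\leq s}e^{t}g(t)=e^{-s}\,\di^-(x,y).
\end{align*}
Therefore $\ddot\di=\di$.
\end{proof}

\subsection{Catenary Lyapunov functions}

\begin{df}
A \emph{catenary function} is a continuous function $\liap\colon N\to[0,\infty)$ that vanishes exactly on $\Lambda$ and satisfies $\ddot\liap=\liap$.
\end{df}

\begin{thm}\label{teoFun}
An isolated set of a partial flow on a metric space has a catenary function on each of its isolating neighborhoods.
\end{thm}

\begin{proof}
Let $\liap^\pm(x)=\sup_{\pm t\geq0}e^{-|t|}\|F_t(x)\|$. The previous proof, with $0$ in place of $F_t(y)$, shows that these functions are continuous and that
\begin{equation}\label{eqScale}
 \liap^\pm(\phi_s(x))=e^{\pm s}\liap^\pm(x)\quad\text{if }\phi_{J(s)}(x)\subset N.
\end{equation}
By Proposition \ref{propF}(c), the sum $\liap=\liap^++\liap^-$ vanishes exactly on $\Lambda$.
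\end{proof}

\begin{rmk}
On the interior of $N$ the dots are ordinary two-sided derivatives. To have this at every point of an isolating neighborhood, restrict $\di$ and $\liap$ to a compact neighborhood of $\Lambda$ contained in the interior of $N$. One exists because $\Lambda=\liap^{-1}(0)$ is compact.
\end{rmk}

\begin{rmk}
The compactness of $N$ was used only to obtain (\ref{eqR}). For a flow, the two proofs apply to any non-empty closed set $N$, with $\Lambda$ the union of the orbits contained in $N$.
\end{rmk}

\begin{rmk}
The catenary functions and sectional metrics for expansive flows in \cite[Theorems 5.5 and 5.7]{Ar15} come from applying these two statements to a partial flow on pairs of points. This application is the reason for allowing partial flows.
\end{rmk}

\section{An isolating universe}\label{secUni}

In this section we reverse the order of \cite{Ar15} and deduce its Theorem 2.16 from (\ref{eqScale}). We use the familiar procedure of attaching half-lines to the entrance and exit points of an isolating block.

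\subsection{A block}

The boundary of $N$ is compact and disjoint from $\Lambda$. Multiplying $\liap^\pm$ by a constant, we may assume that $\max\{\liap^+,\liap^-\}>1$ on it. Then
\[
 B=\{x\in N:\liap^+(x)\leq1,\ \liap^-(x)\leq1\}
\]
is an isolating neighborhood contained in the interior of $N$. For $x\in B$ let
\[
 I(x)=\{t\in\R:\log\liap^-(x)\leq t\leq-\log\liap^+(x)\},
\]
where $\log0=-\infty$. This is a closed interval containing $0$.

\begin{prop}\label{propBlock}
For $x\in B$, we have $\phi_{J(t)}(x)\subset B$ if and only if $t\in I(x)$.
\end{prop}

\begin{proof}
Let $S$ be the set of times $t$ with $\phi_{J(t)}(x)\subset B$. It contains $0$, and $S\subset I(x)$ by (\ref{eqScale}). It is closed, by (\ref{eqR}) and because $B$ is closed. It is open in $I(x)$, by (\ref{eqScale}) and because $B$ lies in the interior of $N$. Hence $S=I(x)$.
\end{proof}

\subsection{Attractors and repellers}

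An isolated set is an \emph{attractor} (a \emph{repeller}) if it has an isolating neighborhood from which every point outside the set escapes at some negative (positive) time.

\begin{df}
An \emph{isolating universe} for $\Lambda$ is a flow $\psi$ on a compact metric space $Y$, with two distinct fixed points $\alpha$ and $\omega$, such that:
\begin{enumerate}
\item an isolating neighborhood of $\Lambda$ is embedded in $Y\setminus\{\alpha,\omega\}$, and $\phi$ and $\psi$ have the same orbit segments in it;
\item the positive orbit of each $y\neq\alpha$ converges to $\Lambda$ or to $\omega$, and the negative orbit of each $y\neq\omega$ converges to $\Lambda$ or to $\alpha$.
\end{enumerate}
The set $\Lambda_\alpha$ consists of $\alpha$ and the points whose positive orbit converges to $\Lambda$. The set $\Lambda_\omega$ consists of $\omega$ and the points whose negative orbit converges to $\Lambda$.
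\end{df}

\begin{thm}
For every isolated set $\Lambda$ there is an isolating universe in which $\Lambda_\omega$ is an attractor, $\Lambda_\alpha$ is a repeller, and their intersection is $\Lambda$.
\end{thm}

\begin{proof}
For $(x,u)\in B\times\R$ let $c=c(x,u)$ be the point of $I(x)$ nearest to $u$, and let $P(x,u)=(\phi_c(x),u-c)$. Both $c$ and $P$ are continuous. If $s\in I(x)$ then $I(\phi_s(x))=I(x)-s$, so
\[
 c(\phi_s(x),u-s)=c(x,u)-s\quad\text{and}\quad P(\phi_s(x),u-s)=P(x,u).
\]
The first identity shows that $P$ is a retraction onto the closed set $Y_0=\{c=0\}$. The second shows that $\psi_t(x,u)=P(x,u+t)$ is a flow on $Y_0$. Identify $B$ with $B\times\{0\}\subset Y_0$. The point $\psi_t(x,0)$ equals $(\phi_t(x),0)$ for $t\in I(x)$ and is outside $B$ for other $t$. By Proposition \ref{propBlock}, $\phi$ and $\psi$ have the same orbit segments in $B$.

Compactify $Y_0$ by adding a point $\alpha$ at $u=-\infty$ and a point $\omega$ at $u=+\infty$. The resulting space $Y$ is metrizable, since $(x,u)\mapsto(e^{-|u|}k(x),\arctan u)$ extends to an embedding of $Y$ in $E\times\R$. The map $\psi_t$ changes $u$ by at most $|t|$, so $\psi$ extends to a flow on $Y$ that fixes $\alpha$ and $\omega$.

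Put $\liap^\pm(x,u)=e^{\pm u}\liap^\pm(x)$. By (\ref{eqScale}) these functions are unchanged by $P$, and therefore
\[
 \liap^\pm\circ\psi_t=e^{\pm t}\liap^\pm.
\]
At a point of $Y_0$ with $u>0$ we have $\liap^+(x)=1$, so $\liap^+(x,u)=e^u$ and $\liap^-(x,u)\leq e^{-u}$. The case $u<0$ is symmetric. Thus $(\liap^+,\liap^-)$ extends to a continuous map $Y\to[0,\infty]^2$, with values $(0,\infty)$ at $\alpha$ and $(\infty,0)$ at $\omega$. It takes the value $(0,0)$ exactly on $\Lambda$.

If $\liap^+(y)>0$, then $\liap^+(\psi_t(y))\to\infty$ as $t\to+\infty$, so $\psi_t(y)\to\omega$ by compactness. If $\liap^+(y)=0$ and $y\neq\alpha$, then both functions tend to $0$, so $\psi_t(y)\to\Lambda$. Hence $\Lambda_\alpha=\{\liap^+=0\}$, and this is a repeller with isolating neighborhood $\{\liap^+\leq1\}$. Reversing time, we get the statement on negative orbits, and $\Lambda_\omega=\{\liap^-=0\}$ is an attractor. The intersection of the two sets is $\Lambda$.
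\end{proof}

\section{Discrete dynamical systems}\label{secDisc}

In this section we obtain Theorems 6.3, 6.5 and 6.6 of \cite{Ar15} by the same method. All iterates are now defined, so no cutoff is needed.

\subsection{Isolated sets for homeomorphisms}

Let $f\colon X\to X$ be a homeomorphism. A set $\Lambda$ is \emph{isolated} if $\Lambda=\bigcap_{n\in\Z}f^n(N)$ for a compact neighborhood $N$ of $\Lambda$, again assumed non-empty. Catenary functions and pseudo-metrics are defined as before, with the second difference
\[
 \ddot\liap(x)=\liap(f(x))-2\liap(x)+\liap(f^{-1}(x)),
\]
taken when the three points are in $N$, and likewise for pairs of points. Let $\lambda=(3+\sqrt5)/2$, so that $\lambda-2+\lambda^{-1}=1$.

\begin{thm}
An isolated set of a homeomorphism has a catenary pseudo-metric and a catenary function on each of its isolating neighborhoods.
\end{thm}

\begin{proof}
For $n\in\Z$ and $x\in N$ let $F_n(x)=\dist(f^n(x),N)\,k(f^n(x))$. This vanishes exactly when $f^n(x)\in N$, and otherwise it is a function whose only zero is $f^n(x)$. Also, $F_n(f(x))=F_{n+1}(x)$ if $x,f(x)\in N$. So Proposition \ref{propF} holds for integer times. Define
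\[
 \di^\pm(x,y)=\sup_{\pm n\geq0}\lambda^{-|n|}\|F_n(x)-F_n(y)\|.
\]
As in Theorem \ref{teoMet}, $\di=\di^++\di^-$ is a continuous pseudo-metric with the required zeros, and $\di^\pm(f(x),f(y))=\lambda^{\pm1}\di^\pm(x,y)$ if $x,y,f(x),f(y)\in N$. Hence $\ddot\di=(\lambda-2+\lambda^{-1})\di=\di$. Replacing $F_n(y)$ by $0$ gives a catenary function.
\end{proof}

\subsection{Expansive homeomorphisms}

Lyapunov functions for expansive homeomorphisms were introduced by Lewowicz, see \cite{Le}. A catenary one can be written down explicitly.

\begin{ejp}
Let $X$ be compact and let $f$ be expansive. This means that there is $\delta>0$ such that any two distinct points have iterates at distance greater than $\delta$. For a non-empty compact set $A\subset X$ put $g_n(A)=\max\{0,\diam f^n(A)-\delta\}$ and
\[
 \liap(A)=\sup_{n\geq0}\lambda^{-n}g_n(A)+\sup_{n\leq0}\lambda^{n}g_n(A).
\]
This function is continuous for the Hausdorff distance and vanishes exactly on singletons. If $f^{-1}(A)$, $A$ and $f(A)$ have diameter at most $\delta$, then $g_{-1}(A)=g_0(A)=g_1(A)=0$, and the computation of Theorem \ref{teoMet} gives $\ddot\liap(A)=\liap(A)$. By uniform continuity, this covers all sets of sufficiently small diameter.
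\end{ejp}

\end{document}
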